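\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}

\begin{document}

\begin{center}
\large\bf Divisorial canonicity of general\\ Fano complete intersections
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
A Zariski general Fano complete intersection of index one in projective space is shown to be divisorially canonical for all but finitely many multidegrees.
\end{quote}

\section*{Introduction}

{\bf 0.1. The conjecture on divisorial canonicity.} The ground field is ${\mathbb C}$. Fix integers $2\leq d_1\leq\dots\leq d_k$ with
$$
M=\sum_{i=1}^k(d_i-1)\geq 3,
$$
and put $d=d_1\cdots d_k$. Let $S_j$ be the space of forms of degree $j$ on ${\mathbb P}={\mathbb P}^{M+k}$. Let ${\cal F}\subset\bigoplus S_{d_i}$ be the open set of tuples $(f_1,\dots,f_k)$ that define a smooth complete intersection $V\subset{\mathbb P}$. Then $\dim V=M$, the Picard group of $V$ is generated by the hyperplane class $H$, and $K_V=-H$.

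The variety $V$ is called {\it divisorially canonical} [1] if the pair $(V,\frac1nD)$ is canonical for all $n\geq1$ and all effective $D\sim nH$. This means that
\begin{equation}\label{can}
\nu_E(D)\leq n\,a(E)
\end{equation}
for every exceptional divisor $E$ over $V$, where $\nu_E$ is the order along $E$ and $a(E)$ is the discrepancy. Both sides are additive in $D$, so only prime divisors need to be tested. For such a variety the global log canonical threshold $\lct(V)$, that is, Tian's $\alpha$-invariant, equals 1.

The following conjecture is due to Pukhlikov, see [1, Conjecture 2] and [2, Conjecture 0.1].\vspace{0.1cm}

{\bf Conjecture.} {\it For every multidegree, a Zariski general $V\in{\cal F}$ is divisorially canonical.}\vspace{0.1cm}

One reason for the interest in it is the next theorem.\vspace{0.1cm}

{\bf Theorem 1} ([1]). {\it Let $F_1,\dots,F_K$ be smooth divisorially canonical Fano varieties of dimension at least $3$ with $\mathop{\rm Pic}F_i={\mathbb Z}K_{F_i}$. Then $F_1\times\dots\times F_K$ is birationally superrigid. Its birational self-maps are biregular, and up to birational equivalence its only rationally connected fibrations are the projections onto partial products.}\vspace{0.3cm}

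{\bf 0.2. Previously known cases.} They are summarized as follows.\vspace{0.1cm}

{\bf Theorem 2} ([1,2]). {\it The conjecture holds if $k=1$ and $M\geq5$. It also holds if $d_k\geq8$ and $M\geq2k+3$.}\vspace{0.1cm}

The bound $M\geq 2k+3$ replaced the bounds $M\geq4k+1$ of [3] and $M\geq3k+4$ of [4], which also required $d_k\geq8$. Theorem 2 leaves out all complete intersections with $k\geq2$ and $d_k\leq7$, and all those with $k\geq M/2$. For a general quintic fourfold, which is singled out in [1, Conjecture 2], a lower bound for $\lct(V)$ smaller than 1 was obtained in [5].\vspace{0.3cm}

{\bf 0.3. The main result.} We prove the conjecture outside a finite list of families.\vspace{0.1cm}

{\bf Theorem 3.} {\it A Zariski general $V\in{\cal F}$ is divisorially canonical in each of the following cases:

{\rm (i)} $M\geq k+4$;

{\rm (ii)} $M\geq35$, the multidegree being arbitrary;

{\rm (iii)} $V\subset{\mathbb P}^5$ is a quintic.}\vspace{0.1cm}

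Since $M-k=\sum(d_i-2)$, case (i) contains Theorem 2. It includes every multidegree with $d_k\geq6$, whatever the codimension. Case (ii) includes intersections of quadrics. For the log canonical threshold the argument gives slightly more.\vspace{0.1cm}

{\bf Theorem 4.} {\it If $M\geq k+3$ or $M\geq35$, then $\lct(V)=1$ for a Zariski general $V\in{\cal F}$.}\vspace{0.1cm}

Theorems 1 and 3 imply\vspace{0.1cm}

{\bf Corollary 0.1.} {\it A direct product of any number of general complete intersections of the types listed in Theorem 3 is birationally superrigid.}\vspace{0.3cm}

{\bf 0.4. Plan of the paper and outline of the proof.} Suppose that a general $V$ carries a prime divisor $D$ violating (\ref{can}). We let $D$ vary with $V$ and differentiate its equation along vector fields on the total space of the family. This produces further divisors of high order along $E$, and they meet $D$ properly. Their intersection has a point whose multiplicity is larger than hypertangent divisors allow.

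In \S1 we bound the multiplicity of such an intersection from below. The inequality obtained is related to those of [6,7], and the use of general projections and leading terms follows [6].

In \S2 we bound multiplicities from above. At a point we use Pukhlikov's hypertangent divisors [8]. Along a subvariety we extend his estimate [3, Proposition 3.6] to subvarieties of dimension less than $k$, and we examine the case of equality. These estimates control how many derivatives have to be taken.

In \S3 we carry out the differentiation. The vector fields are those of the method of Clemens, Ein and Voisin, see [9]. Siu [10] used fields of this kind to differentiate sections. Differentiating a moving divisor in order to lower its multiplicities is an idea of Ein, K\"uchle and Lazarsfeld [11].

In \S4 we prove Theorems 3 and 4.\vspace{0.3cm}

{\bf 0.5. Remark.} The conjecture is not proved here in full. The families not covered by Theorem 3 have $M\leq34$ and belong to seven series: after the twos are deleted, the multidegree is either empty or one of
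$$
(3),\quad(4),\quad(3,3),\quad(5),\quad(3,4),\quad(3,3,3).
$$
The quartic threefold is among them. Theorem 4 covers the last three series in all dimensions. We do not consider weighted complete intersections, which are also allowed in [1, Conjecture 2].

\section{A local inequality}

{\bf 1.1. The weights of a divisorial valuation.} Let $X$ be a smooth variety and $E$ a prime divisor over $X$ whose centre $B$ has codimension $c$. Write $\nu=\nu_E$ and ${\cal O}={\cal O}_{B,X}$. Let ${\cal O}_E$ be the valuation ring and $\pi$ a uniformizer. Let $\Lambda$ be the free ${\cal O}_E$-module of 1-forms with at most a logarithmic pole along $E$.

For a rational $j$-form $\eta$, let $\nu(\eta)$ be the largest $m$ such that $\eta\in\pi^m\bigwedge^j\Lambda$. Then
$$
\nu(dh)\geq\nu(h),\qquad\nu(\eta\wedge\eta')\geq\nu(\eta)+\nu(\eta'),
$$
and a local generator of the canonical sheaf of $X$ has order $a(E)+1$.

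Take regular parameters $y_1,\dots,y_c$ of ${\cal O}$, and take $z_1,\dots,z_r\in{\cal O}$ restricting to a transcendence basis of ${\mathbb C}(B)$. Their differentials form a basis of $\Omega_X$ at $B$. The $dy_i$ lie in $\pi\Lambda$. The $dz_i$ are independent modulo $\pi\Lambda$, because the $z_i$ remain algebraically independent on $E$. Hence
\begin{equation}\label{weights}
\Lambda/(\Omega_X\otimes{\cal O}_E)\cong\bigoplus_{i=1}^c{\cal O}_E/(\pi^{w_i}),\qquad w_1+\dots+w_c=a(E)+1,
\end{equation}
for uniquely determined integers $1\leq w_1\leq\dots\leq w_c$. We call them the {\it weights} of $E$.

Apply Gaussian elimination to the images of the $dy_i$ in $\Lambda/\langle dz_1,\dots,dz_r\rangle$, each time with a pivot of least order. It shows that any given parameters $y_i$ can be renumbered so that
\begin{equation}\label{eta}
\nu(\eta_j)=w_1+\dots+w_j,\qquad\eta_j=dz_1\wedge\dots\wedge dz_r\wedge dy_1\wedge\dots\wedge dy_j,
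\end{equation}
for $j=0,\dots,c$.\vspace{0.1cm}

{\bf Lemma 1.1.} {\it For every non-zero $h\in{\cal O}$ and every derivation $\theta$ of ${\cal O}$,}
$$
\nu(\theta h)\geq\nu(h)-w_c,\qquad\nu(h)\leq w_c\mult_Bh.
$$

{\bf Proof.} By (\ref{weights}) we have $dh\in\pi^{\nu(h)-w_c}(\Omega_X\otimes{\cal O}_E)$. Contracting with $\theta$ gives the first inequality. The second follows from it, since some derivative of $h$ of order $\mult_Bh$ is a unit. Q.E.D.\vspace{0.3cm}

{\bf 1.2. The multiplicity of an intersection.} The second inequality of Lemma 1.1 extends to several functions.\vspace{0.1cm}

{\bf Proposition 1.1.} {\it Let $g_1,\dots,g_p$ be a regular sequence in the maximal ideal of ${\cal O}$, and let $Z$ be the cycle that it defines. Then}
$$
\mult_BZ\geq\frac{\nu(g_1)\cdots\nu(g_p)}{w_cw_{c-1}\cdots w_{c-p+1}}.
$$

{\bf Proof.} Put $q=c-p$ and $\mu=\mult_BZ$. Replace the $y_i$ by general linear combinations of them, and then renumber so that (\ref{eta}) holds. The ring ${\cal O}/(g_1,\dots,g_p)$ is Cohen--Macaulay, so $\mu$ is the colength of the ideal
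$$
I=(y_1,\dots,y_q,g_1,\dots,g_p).
$$
If $\dim B>0$, replace $X$ by a general fibre of $(z_1,\dots,z_r)$ near one of its points on $B$. Replace $E$ by a component of the corresponding fibre of $E$ lying over that point. By generic smoothness this preserves $\mu$, the numbers $\nu(g_i)$ and the equalities (\ref{eta}), with the $dz_i$ omitted. So we may assume that $B$ is a point.

For $h\in{\mathbb C}[y_1,\dots,y_j]$ we have $\eta_{j-1}\wedge dh=(\partial h/\partial y_j)\eta_j$. Therefore
$$
\nu(\partial h/\partial y_j)\geq\nu(h)-w_j.
$$
If $h$ has degree $b$ in $y_j$ and leading coefficient $h'$, then differentiating $b$ times gives $\nu(h)\leq\nu(h')+bw_j$.

Put $A={\mathbb C}[y_1,\dots,y_q]$ and ${\bf w}=(w_{q+1},\dots,w_c)$. Write a non-zero polynomial in $y_1,\dots,y_c$ as $h=\sum h_\alpha y^\alpha$, where $h_\alpha\in A$ and $y^\alpha$ is a monomial in $y_{q+1},\dots,y_c$. Applying the last estimate for $j=c,c-1,\dots,q+1$, we find $\alpha$ with $h_\alpha\neq0$ and
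\begin{equation}\label{lead}
\nu(h)\leq\nu(h_\alpha)+\alpha\cdot{\bf w}.
\end{equation}

For $m\in{\mathbb Z}$ choose a linear complement $U_m\subset A$ to the subspace $\{\nu\geq m\}$, and put $\lambda(m)=\dim U_m$. This function vanishes for $m\leq0$, is positive for $m\geq1$, and grows at most polynomially. Let ${\mathfrak a}_m\subset{\cal O}$ be the ideal $\{\nu\geq m\}$.

By (\ref{lead}), the space $\bigoplus_\alpha U_{m-\alpha\cdot{\bf w}}\,y^\alpha$ embeds in ${\cal O}/{\mathfrak a}_m$. On the other hand, let $\psi_1,\dots,\psi_\mu\in{\cal O}$ lift a basis of ${\cal O}/I$, and put ${\bf v}=(\nu(g_1),\dots,\nu(g_p))$. A power of $I$ lies in ${\mathfrak a}_m$. So ${\cal O}/{\mathfrak a}_m$ is spanned by the spaces $\psi_iAg^\alpha$, and hence by the spaces $\psi_iU_{m-\alpha\cdot{\bf v}}\,g^\alpha$. It follows that
$$
\sum_\alpha\lambda(m-\alpha\cdot{\bf w})\leq\mu\sum_\alpha\lambda(m-\alpha\cdot{\bf v}).
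$$
Multiply by $t^m$, where $0<t<1$, sum over $m$, and cancel the factor $\sum\lambda(m)t^m$. We obtain
$$
\prod_{i=1}^p(1-t^{\nu(g_i)})\leq\mu\prod_{j=q+1}^c(1-t^{w_j}).
$$
It remains to divide by $(1-t)^p$ and let $t\to1$. Q.E.D.

\section{Multiplicities on a complete intersection}

From now on, either $M\geq5$ or $V$ is a quintic fourfold. All cases of Theorems 3 and 4 satisfy this assumption.\vspace{0.3cm}

{\bf 2.1. The regularity conditions.} In affine coordinates centred at $x\in V$, write $f_i=q_{i,1}+\dots+q_{i,d_i}$, where $q_{i,l}$ is homogeneous of degree $l$. The restrictions of the $q_{i,l}$ with $l\geq2$ to $T_xV$ are $M$ forms in $M$ variables. Order them by $l$ and then by $i$. Denote them by $\varphi_1,\dots,\varphi_M$, and their degrees by $l_1\leq\dots\leq l_M=d_k$.

We call $V$ {\it regular} if the following conditions hold at every $x\in V$:\vspace{0.1cm}

(R1) the forms $\varphi_1,\dots,\varphi_{M-1}$ are a regular sequence;

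(R2) every non-trivial linear combination of the $q_{i,2}|_{T_xV}$ has rank at least 2.\vspace{0.1cm}

{\bf Proposition 2.1.} {\it A Zariski general $V\in{\cal F}$ is regular.}\vspace{0.1cm}

{\bf Proof.} Fix $x$ and the forms $q_{i,1}$. It suffices to show that each condition fails in codimension at least $M+1$.

Quadratic forms of rank at most 1 have codimension $\binom M2$. So (R2) fails in codimension at least $\binom M2-(k-1)$. This is at least $M+1$ when $M\geq5$, because $k\leq M$, and also when $(M,k)=(4,1)$.

For (R1) we use the linear span argument of [8], see also [12]. If (R1) fails, then $\varphi_1,\dots,\varphi_{M-1}$ vanish on an irreducible curve in ${\mathbb P}^{M-1}$. Fix its span $\Pi\cong{\mathbb P}^b$, where $1\leq b\leq M-1$. Let $\delta_j$ be the largest dimension of a component of $\Pi\cap\{\varphi_1=\dots=\varphi_j=0\}$ that spans $\Pi$. Then
$$
b=\delta_0\geq\delta_1\geq\dots\geq\delta_{M-1}\geq1,
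$$
so $\delta_j=\delta_{j-1}$ for at least $M-b$ indices $j$.

For such an index, $\varphi_j$ vanishes on one of finitely many irreducible varieties determined by $\varphi_1,\dots,\varphi_{j-1}$. Each of these varieties spans $\Pi$, so it imposes at least $2b+1$ conditions on forms of degree at least 2. Letting $\Pi$ vary, we see that the codimension is at least
$$
(M-b)(2b+1)-(b+1)(M-1-b)=b(M+1-b)+1\geq M+1.
$$
Q.E.D.\vspace{0.1cm}

{\bf Proposition 2.2.} {\it A hyperplane section $D$ of $V$ has finitely many singular points. If $V$ is regular, then $(V,D)$ is canonical.}\vspace{0.1cm}

{\bf Proof.} Suppose that $D=\{\ell=0\}$ is singular along a curve. On that curve $d\ell=\sum\lambda_i\,df_i$, where $\lambda_i$ is a section of ${\cal O}(1-d_i)$. Such sections vanish, which is absurd.

By (R2), at a singular point $D$ has an analytic equation $z_1z_2=\psi(z_3,\dots,z_M)$ with $\psi\neq0$. A general surface section through this point has a Du Val singularity of type $A$. Repeated inversion of adjunction [13, Theorem 5.50] shows that $D$ is log terminal and that $(V,D)$ is purely log terminal. The discrepancies of exceptional divisors for this pair are integers greater than $-1$, so they are non-negative. Q.E.D.\vspace{0.3cm}

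{\bf 2.2. Hypertangent divisors.} Put $\kappa_j=l_j/(l_j-1)$. Then $2\geq\kappa_1\geq\dots\geq\kappa_M$ and $\kappa_1\cdots\kappa_M=d$. For $p\leq M-1$ put
$$
\beta_p=\kappa_1\cdots\kappa_p\,\kappa_M.
$$
We always have $\beta_p\leq2^{p+1}$. If $d_k\geq3$, then $\beta_p\leq3\cdot2^{p-1}$. For the quintic, $\beta_3=5$.\vspace{0.1cm}

{\bf Proposition 2.3.} {\it Let $V$ be regular and let $Z$ be an effective cycle of codimension $p\leq M-1$ on $V$. Then for every $x\in V$,}
$$
\mult_xZ\leq\frac{\beta_p}{d}\deg Z.
$$

{\bf Proof.} If $\varphi_j$ is the restriction of $q_{i,l}$, put $h_j=(q_{i,1}+\dots+q_{i,l-1})|_V$. This polynomial defines a divisor of class $(l_j-1)H$, and its initial form at $x$ is $-\varphi_j$. By (R1), the set $\{h_1=\dots=h_j=0\}$ has codimension $j$ near $x$ for $j\leq M-1$.

We may assume that $Z=Y_p$ is irreducible and contains $x$. Suppose that an irreducible $Y_j\ni x$ of codimension $j\leq M-2$ has been constructed. One of $h_1,\dots,h_{j+1}$ does not vanish on $Y_j$. Its divisor on $Y_j$ has a component $Y_{j+1}$ with
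$$
\frac{\mult_xY_{j+1}}{\deg Y_{j+1}}\geq\kappa_{j+1}\frac{\mult_xY_j}{\deg Y_j}.
$$
For the curve $Y_{M-1}$ this ratio is at most 1. So for $Z$ it is at most $(\kappa_{p+1}\cdots\kappa_{M-1})^{-1}=\beta_p/d$. Q.E.D.\vspace{0.3cm}

{\bf 2.3. Multiplicities along subvarieties.} Let $e_j$ be the $j$-th elementary symmetric function of $d_1-1,\dots,d_k-1$, with $e_j=0$ for $j<0$. Note that $e_0+\dots+e_k=d$. The case $m=k$ of the next statement is [3, Proposition 3.6].\vspace{0.1cm}

{\bf Proposition 2.4.} {\it Let $D\sim nH$ be effective, and let $W\subset V$ be an irreducible subvariety of dimension $m$, where $1\leq m\leq k$. Then}
$$
\mult_WD\leq n\,\frac{e_m+e_{m+1}+\dots+e_k}{e_m}.
$$

{\bf Proof.} Let $X$ be the blow up of $W\times V$ along the diagonal copy of $W$. Let $\Delta$ be the exceptional divisor, and let $h'$ and $h$ be the hyperplane classes coming from $W$ and $V$. Put $r=M+m-1=\dim X-1$.

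Secant and tangent lines define a morphism from $X$ to the Grassmannian of lines. The pull back of the tautological subbundle has Chern roots $-h$ and $-(h'-\Delta)$. So the $r$-th Chern class of the quotient bundle is
$$
\sigma=\sum_{j=0}^rh^{r-j}(h'-\Delta)^j.
$$
The quotient bundle is globally generated, and the class $nh-(\mult_WD)\Delta$ is effective. Hence
\begin{equation}\label{schubert}
(\mult_WD)(\sigma\cdot\Delta)\leq n(\sigma\cdot h).
\end{equation}

The divisor $\Delta$ is the bundle of lines in $T_V(-1)|_W$. On it $h=h'$, and $h'-\Delta$ is the class of the relative ${\cal O}(1)$. Since
$$
c(T_V(-1))^{-1}=(1-H)\prod_{i=1}^k(1+(d_i-1)H),
$$
we have
$$
I_l:=\Delta\cdot h^{r-l}(h'-\Delta)^l=(e_{l-M+1}-e_{l-M})\deg W.
$$
Thus $I_0+\dots+I_{j-1}=e_{j-M}\deg W$. In particular, $\sigma\cdot\Delta=e_m\deg W$.

Factoring $(h')^j-(h'-\Delta)^j$, we also get
$$
h^{r+1-j}(h'-\Delta)^j=h^{r+1-j}(h')^j-e_{j-M}\deg W.
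$$
The first term on the right equals $d\deg W$ for $j=m$ and vanishes otherwise. Summing over $j=0,\dots,r$ gives
$$
\sigma\cdot h=(d-e_0-\dots-e_{m-1})\deg W.
$$
Now (\ref{schubert}) is the required inequality. Q.E.D.\vspace{0.1cm}

Denote by $s_j=s_j(D)$ the largest multiplicity of $D$ along an irreducible subvariety of codimension $j$ in $V$. Then $s_1\leq s_2\leq\dots\leq s_M$, and the set of points where $D$ has multiplicity greater than $s_j$ has codimension at least $j+1$.\vspace{0.1cm}

{\bf Corollary 2.1.} {\it If $j\leq M-k$, then $s_j\leq n$. If $2j\leq M$, then}
$$
s_j\leq n\left(1+\frac{j}{M-2j+1}\right).
$$

{\bf Proof.} The first claim follows from the case $m=k$. For the second, put $\rho=M-k$. We may assume that $b=j-\rho\geq1$. Let $\varepsilon_i$ be the elementary symmetric functions of the numbers $1/(d_l-1)$. Since $e_{k-i}=e_k\varepsilon_i$, Proposition 2.4 gives
$$
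s_j\leq n(\varepsilon_0+\dots+\varepsilon_b)/\varepsilon_b.
$$
The numbers $1/(d_l-1)$ do not exceed 1, and at least $k-\rho=M-2\rho$ of them equal 1. Hence $i\varepsilon_i\geq(M-2\rho-i+1)\varepsilon_{i-1}$. For $1\leq i\leq b$ this yields
$$
\frac{\varepsilon_{i-1}}{\varepsilon_i}\leq\frac{j-\rho}{M-j+1-\rho}\leq\frac{j}{M-j+1}.
$$
Summing the geometric series completes the proof. Q.E.D.\vspace{0.3cm}

{\bf 2.4. The case of equality.} In codimension two the first bound of Corollary 2.1 can be made strict.\vspace{0.1cm}

{\bf Proposition 2.5.} {\it Let $V$ be regular with $M\geq k+3$, and let $D\sim nH$ be a prime divisor with $n\geq2$. Then $s_2\leq n-1$.}\vspace{0.1cm}

{\bf Proof.} Suppose that $\mult_WD=n$ for an irreducible $W$ of codimension two. Let $\widehat W\subset\widehat V\subset{\mathbb C}^{M+k+1}$ be the affine cones, and let $g$ be the equation of $D$ on $\widehat V$. We first construct a polynomial $G$ such that
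\begin{equation}\label{transl}
G(y-v)=g(y)\quad\mbox{for all }y\in\widehat V,\ v\in\widehat W.
\end{equation}

Let $C=\{(v:\lambda)\mid v\in\widehat W\}\subset{\mathbb P}^{M+k+1}$ be the projective cone over $W$. For a vector $z\notin\widehat V$, let $R_z\subset C$ be the set of common zeros of the $k$ forms
$$
\bigl(f_i(v+\lambda z)-f_i(v)\bigr)/\lambda.
$$
This set does not contain the vertex. It is non-empty and connected, because $C$ is irreducible of dimension greater than $k$.

Near a point $(v,v)\neq0$ of the diagonal of $\widehat W\times\widehat V$ we can write
$$
g(y)=\sum_{|\alpha|=n}c_\alpha(v,y)(y-v)^\alpha
$$
with regular $c_\alpha$. Therefore $g(v+\lambda z)/\lambda^n$ extends to a regular function on the reduced total space of the family $\{R_z\}$. At a point with $\lambda=0$ the vector $z$ is tangent to $\widehat V$ at $v$, and the value of the extension is the initial form of degree $n$ of $g$ at $v$, evaluated on $z$.

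This function is constant on each $R_z$. The family is proper and surjective over its smooth base, so the function descends to a regular function $G(z)$ on the complement of $\widehat V$. The equality (\ref{transl}) holds whenever $y-v\notin\widehat V$. Such pairs are dense, as $V$ is not a cone.

For $k\geq2$ the function $G$ is automatically a polynomial. For $k=1$, suppose that $G=G_0/f_1^j$, where $j\geq1$ and $f_1$ does not divide $G_0$. Then $G_0(y-v)=f_1(y-v)^jg(y)$ on $\widehat W\times\widehat V$, and setting $v=0$ gives a contradiction. This proves (\ref{transl}).

By (\ref{transl}), $G$ restricts to $g$, and $dG_y(v)=0$ for all $y\in\widehat V$ and $v\in\widehat W$. So $dG_y$ belongs to the space $L$ of linear forms vanishing on $W$.

We claim that $\dim L\leq2$. Otherwise a net of hyperplane sections contains $W$, and every smooth point of $W$ is singular on some member of the net. By Proposition 2.2 this forces $\dim W\leq2$. Then $V$ is a quintic and $W$ is a plane, contrary to (R1).

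Thus $dg\wedge d\ell_1\wedge d\ell_2=0$ on $\widehat V$ for two independent linear forms $\ell_1,\ell_2$. So there is a weighted homogeneous relation $\Phi(g,\ell_1,\ell_2)=0$, with $\Phi$ not divisible by its first variable. The non-zero binary form $\Phi(0,\ell_1,\ell_2)$ vanishes on $D$. Hence $D$ lies in a hyperplane and $n=1$, a contradiction. Q.E.D.

\section{Differentiating a divisor}

{\bf 3.1. Vector fields on the family.} Let $T\to{\cal F}$ be an \'etale morphism, with $T$ affine and irreducible. Let ${\cal V}\subset T\times{\mathbb P}$ be the induced family of complete intersections $V_t$, and let
$$
R={\cal O}(T)[x_0,\dots,x_{M+k}]/(f_1,\dots,f_k)
$$
be its graded ring. Let $g\in R$ be homogeneous of degree $n$, with divisor ${\cal D}\subset{\cal V}$. Throughout this section we assume that for all $t\in T$:

\begin{itemize}
\item $V_t$ is regular and $D_t={\cal D}|_{V_t}$ is a prime divisor;
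\item $\mult_x{\cal D}=\mult_xD_t$ for all $x\in V_t$.
\end{itemize}

\noindent The second condition can always be achieved by shrinking $T$, see [11, \S2].

For $F\in S_{d_i}$, let $\partial_{i,F}$ be the lift to $T$ of the constant vector field that moves $f_i$ in the direction $F$. We extend this notation ${\cal O}(T)$-linearly in $F$. For $\ell,\ell'\in S_1$, $P\in S_{d_i-1}$ and a linear vector field $\xi$ on ${\mathbb C}^{M+k+1}$, put
$$
\theta^{i,P}_{\ell,\ell'}=\ell\,\partial_{i,\ell'P}-\ell'\,\partial_{i,\ell P},\qquad
\widetilde\xi=\xi-\sum_{i=1}^k\partial_{i,\xi f_i}.
$$
These fields annihilate $f_1,\dots,f_k$, so they are derivations of $R$, of degrees 1 and 0 respectively. Let $\Theta$ be the vector space spanned by all $\theta^{i,P}_{\ell,\ell'}$ and all $\ell\widetilde\xi$. The following fact is standard, cf.\ [9].\vspace{0.1cm}

{\bf Lemma 3.1.} {\it The fields in $\Theta$ span the tangent space of $\mathop{\rm Spec}R$ at every point $(t,x)$ with $x\neq0$.}\vspace{0.1cm}

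{\bf Proof.} The fields $\ell\widetilde\xi$ project onto the tangent space of ${\mathbb C}^{M+k+1}$. The kernel of this projection is spanned by the $\partial_{i,F}$ with $F(x)=0$. Such an $F$ is a sum of products $\ell'P$ with $\ell'(x)=0$. If $\ell(x)=1$, then $\theta^{i,P}_{\ell,\ell'}$ equals $\partial_{i,\ell'P}$ at $(t,x)$. Q.E.D.\vspace{0.1cm}

Let $\Sigma_s\subset R_{n+s}$ be the vector space spanned by the elements
$$
P\cdot\theta_1\cdots\theta_jg,\qquad 0\leq j\leq s,\quad P\in S_{s-j},\quad\theta_1,\dots,\theta_j\in\Theta.
$$
By Lemma 3.1,
\begin{equation}\label{base}
\mathop{\rm Bs}(\Sigma_s|_{V_t})\subset\{x\in V_t\mid\mult_xD_t>s\}.
\end{equation}
\vspace{0.1cm}

{\bf 3.2. Subvarieties of codimension two.} For a divisor that varies with $V$, the bound $s_2\leq n$ needs no restriction on $k$.\vspace{0.1cm}

{\bf Proposition 3.1.} {\it If $M\geq5$, then $s_2(D_t)\leq n$.}\vspace{0.1cm}

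{\bf Proof.} Write $D=D_t$, and suppose that $\mult_WD\geq n+1$ for some $W$ of codimension two. By the Lefschetz theorem, $\deg W$ is divisible by $d$. Let $U$ be the space of sections $(\theta g)|_D$ with $\theta\in\Theta$. It is non-zero by Lemma 3.1, because $D$ is reduced.

Each $\theta g$ has multiplicity at least $n$ along $W$. So the zero cycle of a non-zero element of $U$ contains $W$ with coefficient at least $n(n+1)$. The degree of this cycle is $n(n+1)d$, so it has no other components. Thus no non-zero element of $U$ vanishes at a point of $D\setminus W$, and therefore $\dim U=1$.

It follows that $(\widetilde\xi g)|_D=0$ for all $\xi$, since $U$ contains the products of this section with all linear forms. Hence $U$ is spanned by some $(\theta^{i,P}_{\ell,\ell'}g)|_D$. For every $\ell''\in S_1$ we have the identity
$$
\ell''\theta^{i,P}_{\ell,\ell'}+\ell\,\theta^{i,P}_{\ell',\ell''}+\ell'\theta^{i,P}_{\ell'',\ell}=0.
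$$
Applying it to $g$, we see that $\ell''|_D$ is a linear combination of $\ell|_D$ and $\ell'|_D$ with constant coefficients. Then $D$ lies in a line, which is absurd. Q.E.D.\vspace{0.3cm}

{\bf 3.3. The main inequality.} Let $E$ be an exceptional divisor over ${\cal V}$ whose centre $B$ dominates $T$, and assume that
\begin{equation}\label{NF}
\nu_E({\cal D})>n\,a(E).
\end{equation}
Let $c$ be the codimension of $B$, so that $2\leq c\leq M$. Let $w_1\leq\dots\leq w_c$ be the weights of $E$. Put
$$
w=w_2+\dots+w_c,\qquad\omega_i=\frac{w_{c+1-i}}{w},\qquad\omega=\omega_1,\qquad u=1-\omega.
$$
Then $\omega_2+\dots+\omega_{c-1}=u$. By (\ref{weights}) we have $w\leq a(E)$, so $\nu_E({\cal D})>nw$.

Fix $t$ in the image of $B$ and write $s_j=s_j(D_t)$; in particular $s_1=1$. Define
$$
\tau_{j+1}=\frac{n-s_j\omega}{n+s_j}.
$$
This expression decreases when $s_j$ increases.\vspace{0.1cm}

{\bf Proposition 3.2.} {\it {\rm (i)} We have $\omega>n/s_c$. In particular, $s_c>n$.

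{\rm (ii)} If $2\leq p\leq c-1$ and $\tau_2,\dots,\tau_p$ are positive, then}
\begin{equation}\label{main}
\beta_p\,\omega_1\cdots\omega_p>\tau_2\cdots\tau_p.
\end{equation}

{\bf Proof.} The set $B\cap V_t$ has codimension at most $c$ in $V_t$, so $\mult_B{\cal D}\leq s_c$. Lemma 1.1 gives $nw<w_cs_c$, which is (i).

For (ii), assume that $x_0$ does not vanish identically on $B$. For a homogeneous $h\in R$ put $\nu(h)=\nu_E(h/x_0^{\deg h})$. If $\theta\in\Theta$, then $\theta/x_0$ is a regular vector field on the chart $x_0\neq0$ of ${\cal V}$. Lemma 1.1 and the Leibniz rule give $\nu(\theta h)\geq\nu(h)-w_c$. Consequently,
\begin{equation}\label{order}
\nu(h)>w(n-s\omega)\quad\mbox{for all }h\in\Sigma_s.
\end{equation}

Put $g_1=g$, and choose successively general elements $g_{j+1}\in\Sigma_{s_j}$ for $j=1,\dots,p-1$. By (\ref{base}), the base locus of $\Sigma_{s_j}$ has codimension at least $j+1$ in $V_t$. So $g_1,\dots,g_p$ cut out on $V_t$ a cycle $Z$ of codimension $p$, and
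$$
\deg Z=d\,n\prod_{j=1}^{p-1}(n+s_j).
$$
In a neighbourhood of $V_t$ they also cut out a cycle ${\cal Z}$ of codimension $p$ on ${\cal V}$. By (\ref{order}) they all vanish on $B$. Hence they form a regular sequence in the maximal ideal of ${\cal O}_{B,{\cal V}}$.

Take $x\in B\cap V_t$. Multiplicity does not decrease under specialization or under restriction to $V_t$. So Proposition 1.1 and (\ref{order}) give
$$
\mult_xZ\geq\mult_x{\cal Z}\geq\mult_B{\cal Z}>
\frac{n\prod_{j=1}^{p-1}(n-s_j\omega)}{\omega_1\cdots\omega_p}.
$$
Comparing this with Proposition 2.3, we obtain (\ref{main}). Q.E.D.\vspace{0.1cm}

By the inequality of arithmetic and geometric means, (\ref{main}) implies
\begin{equation}\label{mean}
\beta_p\,\omega\left(\frac{u}{p-1}\right)^{p-1}>\tau_2\cdots\tau_p.
\end{equation}

{\bf Remark 3.1.} Suppose that the stronger inequality $\nu_E({\cal D})>n(a(E)+1)$ holds. Then we may take $w=w_1+\dots+w_c$ instead, so that $\omega_2+\dots+\omega_c=u$. With this normalization the same proof gives (i). It also gives (\ref{main}) and (\ref{mean}) for $p\leq\min(c,M-1)$, provided that $\tau_2,\dots,\tau_p$ are positive.

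\section{Exclusion of non-canonical singularities}

{\bf 4.1. Bounding the degree of the divisor.} To obtain a statement about Zariski general varieties, rather than very general ones, we need to restrict $n$ to a finite set. We use Birkar's theorem [14, Theorem 1.1] that $\epsilon$-log canonical Fano varieties of a fixed dimension form a bounded family. In particular, there is $m=m(M)$ such that $-mK$ is very ample on every $\frac12$-log canonical Fano variety of dimension $M$.

We also use the following standard fact [13, \S2.3]. If $D$ is prime and $0\leq\lambda\leq1$, then canonicity of $(V,\lambda D)$ can be tested on the exceptional divisors of one log resolution.\vspace{0.1cm}

{\bf Proposition 4.1.} {\it If $V\in{\cal F}$ is not divisorially canonical, then (\ref{can}) fails for some prime divisor with $n\leq m^Md$.}\vspace{0.1cm}

{\bf Proof.} Let a prime divisor $D\sim nH$ violate (\ref{can}). We may assume that $n\geq2$. Let $\lambda<1/n$ be the canonical threshold of $D$. Choose an exceptional divisor $E$ with $a:=a(E)=\lambda\nu_E(D)$.

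By [15, Corollary 1.4.3] there is a projective birational morphism $Y\to V$ with $Y$ ${\mathbb Q}$-factorial and with $E$ as its only exceptional divisor. Since $V$ is smooth, $-E$ is relatively ample. If $D_Y$ is the strict transform of $D$, then
$$
-K_Y\sim_{\mathbb Q}H-aE,\qquad\lambda D_Y\sim_{\mathbb Q}\lambda nH-aE.
$$
Add to $\lambda D_Y$ a general ${\mathbb Q}$-divisor of class $(1-\lambda n)H$ with small coefficients. We get a big boundary $\Gamma$ such that $(Y,\Gamma)$ is $\frac12$-log canonical and $K_Y+\Gamma\sim_{\mathbb Q}0$. By [15], $-K_Y$ has an ample model $Y\dashrightarrow Y'$. This birational contraction is crepant for $(Y,\Gamma)$, so $Y'$ is a $\frac12$-log canonical Fano variety.

For small $\eta>0$ the class
$$
-K_Y-(1-\eta)\lambda D_Y\sim_{\mathbb Q}(1-(1-\eta)\lambda n)H-\eta aE
$$
is ample. So $Y\dashrightarrow Y'$ is an open embedding outside $D_Y$, and $E$ is transformed into a divisor $E'\subset Y'$.

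On a common resolution, let $N$ be the pull back of $-K_{Y'}$ and let $\widetilde E$ be the strict transform of $E$. The classes $H$ and $N$ are nef, and $H-N-a\widetilde E$ is effective. Hence
$$
\widetilde E\cdot N^{M-1}\leq a\widetilde E\cdot N^{M-1}\leq H\cdot N^{M-1}\leq H^M=d.
$$
Thus $E'$ has degree at most $\delta=m^{M-1}d$ in the embedding given by $-mK_{Y'}$. So some form of degree $\delta$ vanishes on $E'$ but not on $Y'$. It gives an effective divisor $D'\sim m\delta H$ on $V$ with $\nu_E(D')>m\delta a$. One of the components of $D'$ is the required divisor. Q.E.D.\vspace{0.3cm}

{\bf 4.2. Reduction to a family.} Fix $n$. Consider the pairs $(f,g)\in{\cal F}\times S_n$ for which $g$ cuts out a prime divisor $D$ and $(V,\frac1nD)$ is not canonical. They form a constructible set, as one sees from log resolutions in families and Noetherian induction. By Proposition 4.1, Theorem 3 will follow if we show that for each $n$ the image of this set in ${\cal F}$ is not dense. For $n=1$ this is given by Propositions 2.1 and 2.2.

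Suppose that the image is dense for some $n\geq2$. Then our set contains an irreducible locally closed subvariety $T$ that is \'etale over ${\cal F}$. After shrinking $T$ we obtain a family ${\cal D}\subset{\cal V}$ as in Sec.~3.1. We may also assume that a log resolution of $({\cal V},{\cal D})$ restricts to a log resolution of every fibre, and that all its exceptional divisors dominate $T$. One of these divisors satisfies (\ref{NF}).

We are now in the situation of Sec.~3.3, and we keep its notation. It remains to derive a contradiction. Note that $\omega u\leq\frac14$.\vspace{0.3cm}

{\bf 4.3. The case $M\geq k+3$.} Proposition 2.5 and Corollary 2.1 give $s_2\leq n-1$ and $s_3\leq n$. So $c\geq4$ by Proposition 3.2(i), and in particular $u>0$. By the Cauchy--Schwarz inequality,
$$
\tau_2\tau_3\geq\frac{(n-1+u)\bigl((n-1)u+1\bigr)}{(n+1)(2n-1)}\geq\frac{n^2u}{(n+1)(2n-1)}\geq\frac{4u}{9}.
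$$
The last step amounts to $(n-2)^2\geq0$. We also have $\tau_4\geq u/2$.

If $V$ is a quintic, then (\ref{mean}) with $p=3$ gives
$$
\frac{5\omega u^2}{4}>\frac{4u}{9}.
$$
Hence $\omega u>\frac{16}{45}>\frac14$, which is impossible. This proves Theorem 3(iii).

If $M\geq k+4$, then $s_4\leq n$, so $c\geq5$. Since $d_k\geq3$, we have $\beta_4\leq24$. Now (\ref{mean}) with $p=4$ gives
\begin{equation}\label{four}
\frac{24\,\omega u^3}{27}>\frac{2u^2}{9}.
\end{equation}
Hence $\omega u>\frac14$, which is impossible. This proves Theorem 3(i).\vspace{0.3cm}

{\bf 4.4. The case $M\geq35$.} Proposition 3.1 and Corollary 2.1 give
\begin{equation}\label{sj}
s_2\leq n,\quad s_3\leq\tfrac{11}{10}n,\quad s_4\leq\tfrac87n,\quad s_5<\tfrac65n,\quad s_6\leq\tfrac54n.
\end{equation}
In particular, $c\geq3$ and $u>0$. We use the bound $\beta_p\leq2^{p+1}$, and the fact that $\tau_{j+1}\geq u/2$ whenever $s_j\leq n$.

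{\it Suppose that $n=2$.} The $s_j$ are integers, so $s_6\leq n$ and $c\geq7$. We have $\tau_2\geq\frac13$, and (\ref{mean}) with $p=6$ gives
$$
2^7\omega\left(\frac u5\right)^5>\frac13\left(\frac u2\right)^4.
$$
Hence $\omega u>\frac{3125}{6144}$, a contradiction.

{\it Suppose that $3\leq n\leq5$.} Then $s_5\leq n$ and $c\geq6$. We have $\tau_2\geq\frac12$, and (\ref{mean}) with $p=5$ gives
$$
2^6\omega\left(\frac u4\right)^4>\frac12\left(\frac u2\right)^3.
$$
Hence $\omega u>\frac14$, a contradiction.

{\it Suppose that $n\geq6$.} Then $\tau_2\geq\frac57$. Put
$$
b_2=\frac{5}{56\,\omega},\qquad b_3=\frac u4,\qquad b_4=\frac{11u-1}{42},\qquad b_5=\frac{8u-1}{30}.
$$
We have $b_2\geq b_3\geq b_4\geq b_5$. Moreover, $b_2\leq\tau_2/(8\omega)$, and $b_j\leq\tau_j/2$ for $j=3,4,5$ by (\ref{sj}).

Let $2\leq p\leq\min(5,c-1)$, and assume that $b_p>0$. By (\ref{main}),
$$
\omega_2\cdots\omega_q>b_2\cdots b_q\quad\mbox{for }q=2,\dots,p.
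$$
The inequality $x-1\geq\log x$ and summation by parts now give
$$
\sum_{j=2}^p(\omega_j-b_j)\geq\sum_{j=2}^pb_j\log\frac{\omega_j}{b_j}>0.
$$
Therefore
\begin{equation}\label{sum}
u>b_2+\dots+b_p.
\end{equation}
On the other hand, Proposition 3.2(i) and (\ref{sj}) show that
\begin{equation}\label{cut}
u<\tfrac1{11}\ \mbox{ if }c=3,\qquad u<\tfrac18\ \mbox{ if }c=4,\qquad u<\tfrac16\ \mbox{ if }c=5.
\end{equation}
We apply (\ref{sum}) and (\ref{cut}) alternately.

For $p=2$, (\ref{sum}) says that $u(1-u)>\frac5{56}$. Since $\frac5{56}>\frac{10}{121}$, we get $u>\frac1{11}$. Hence $c\geq4$.

For $p=3$, it says that $u(1-u)>\frac5{42}$. Since $\frac5{42}>\frac7{64}$, we get $u>\frac18$. Hence $c\geq5$, and $b_4,b_5$ are positive.

For $p=4$, it says that
$$
(1-u)(41u+2)>\frac{15}{2}.
$$
On $[0,\frac16]$ the left-hand side increases up to the value $\frac{265}{36}<\frac{15}2$. So $u>\frac16$, and hence $c\geq6$.

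For $p=5$, it says that
$$
(1-u)(93u+24)>\frac{75}{2}.
$$
But the maximum of the left-hand side is $117^2/372<37$. This contradiction proves part (ii), and the proof of Theorem 3 is complete.\vspace{0.3cm}

{\bf 4.5. Proof of Theorem 4.} A hyperplane section shows that $\lct(V)\leq1$. In view of Theorem 3, only the case $M=k+3\geq5$ is left.

Repeat the construction of Sec.~4.2 for pairs that are not log canonical. If for some $n$ they occur over a dense subset of ${\cal F}$, then $n\geq2$ and we are in the situation of Remark 3.1. As in Sec.~4.3, we have $c\geq4$, $\tau_2\tau_3\geq4u/9$ and $\tau_4\geq u/2$. The value $p=4$ is now allowed, and it leads to the impossible inequality (\ref{four}).

Thus $\lct(V)=1$ outside a countable union of proper closed subsets of ${\cal F}$. The function $\min(\lct,1)$ is constructible in a smooth family of Fano varieties over a normal base [16, Theorem 1.1]. So the equality holds on a non-empty Zariski open subset of ${\cal F}$. Q.E.D.

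{\small
\section*{References}

\noindent 1. Pukhlikov A.V., Birational geometry of Fano direct products. Izvestiya: Mathematics {\bf 69} (2005), no.~6, 1225--1255.\vspace{0.2cm}

\noindent 2. Pukhlikov A.V., Canonical and log canonical thresholds of Fano complete intersections. arXiv:1704.00021.\vspace{0.2cm}

\noindent 3. Pukhlikov A.V., Birational geometry of algebraic varieties with a pencil of Fano complete intersections. Manuscripta Math. {\bf 121} (2006), 491--526.\vspace{0.2cm}

\noindent 4. Eckl Th. and Pukhlikov A.V., On the global log canonical threshold of Fano complete intersections. arXiv:1412.4952.\vspace{0.2cm}

\noindent 5. Cheltsov I., Park J. and Won J., Log canonical thresholds of certain Fano hypersurfaces. Math. Z. {\bf 276} (2014), 51--79.\vspace{0.2cm}

\noindent 6. de Fernex T., Ein L. and Musta\c{t}\u{a} M., Bounds for log canonical thresholds with applications to birational rigidity. Math. Res. Lett. {\bf 10} (2003), 219--236.\vspace{0.2cm}

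\noindent 7. Demailly J.-P. and Pham H.H., A sharp lower bound for the log canonical threshold. Acta Math. {\bf 212} (2014), 1--9.\vspace{0.2cm}

\noindent 8. Pukhlikov A.V., Birationally rigid Fano complete intersections. J. reine angew. Math. {\bf 541} (2001), 55--79.\vspace{0.2cm}

\noindent 9. Voisin C., On a conjecture of Clemens on rational curves on hypersurfaces. J. Differential Geom. {\bf 44} (1996), 200--213.\vspace{0.2cm}

\noindent 10. Siu Y.-T., Hyperbolicity in complex geometry. In: The legacy of Niels Henrik Abel, Springer, 2004, 543--566.\vspace{0.2cm}

\noindent 11. Ein L., K\"uchle O. and Lazarsfeld R., Local positivity of ample line bundles. J. Differential Geom. {\bf 42} (1995), 193--219.\vspace{0.2cm}

\noindent 12. Tseng D., Collections of hypersurfaces containing a curve. arXiv:1702.06517.\vspace{0.2cm}

\noindent 13. Koll\'ar J. and Mori S., Birational geometry of algebraic varieties. Cambridge University Press, 1998.\vspace{0.2cm}

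\noindent 14. Birkar C., Singularities of linear systems and boundedness of Fano varieties. Ann. of Math. {\bf 193} (2021), 347--405.\vspace{0.2cm}

\noindent 15. Birkar C., Cascini P., Hacon C.D. and McKernan J., Existence of minimal models for varieties of log general type. J. Amer. Math. Soc. {\bf 23} (2010), 405--468.\vspace{0.2cm}

\noindent 16. Blum H., Liu Y. and Xu C., Openness of K-semistability for Fano varieties. Duke Math. J. {\bf 171} (2022), 2753--2797.
}

\end{document}
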